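\documentclass[11pt,twoside,twocolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\TV}{d_{\mathrm{TV}}}

\begin{document}
\title{On Achieving the Rate-Distortion-Perception Function with Deterministic Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rate-distortion-perception function describes lossy compression when the distribution of every reconstructed symbol must be close to that of the source. Chen, Yu, Wang, Shi, Ge, and Tong proved that deterministic codes achieve it at all positive distortion and perception levels. Their proof builds a code from typical sequences, symmetrizes it by random circular shifts, and then simulates the shifts from a reserved part of the source. This paper gives a short, self-contained proof, under the same assumptions, that needs none of these steps. A few bits of the source block select one of several independently drawn codebooks, and a mean and a variance calculation show that some draw serves all coordinates at once. The same lemma also shortens the proof that private randomness suffices for perfect symbol-wise perceptual quality.
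\end{abstract}

\section{Introduction}\label{sec:introduction}

Consider a source $X\sim p_X$ on a Polish space $\mathcal{X}$. Fidelity is measured by a measurable function $\Delta:\mathcal{X}^2\to[0,\infty)$, and perceptual quality by a $[0,\infty]$-valued divergence $d$ between distributions on $\mathcal{X}$. Each vanishes exactly when its two arguments agree. Blau and Michaeli \cite{BM19} introduced the rate-distortion-perception function
\begin{align*}
R(D,P)&:=\inf_{p_{\hat X|X}}I(X;\hat X)\\
\mbox{subject to}&\quad\E[\Delta(X,\hat X)]\le D,\\
&\quad d(p_X,p_{\hat X})\le P.
\end{align*}

Theis and Wagner \cite{TW21} showed that $R(D,P)$ is achievable with common randomness, by means of the strong functional representation lemma \cite{LEG18}, and left deterministic codes as an open question. The main theorem of Chen \emph{et al.} \cite[Theorem 2]{CYWSGT22} settles it for $D>0$ and $P>0$. The difficulty is that the perception constraint applies to each coordinate separately, whereas classical covering arguments control only an average over coordinates. In \cite{CYWSGT22}, the coordinates are equalized by a random circular shift. The shift is then either simulated from extra source symbols or replaced by a measurable choice of representatives of the shift orbits. A recent overview \cite{CK26} still refers to this cyclic construction for the theorem, and the Gray--Wyner extension \cite{YZYZ26} also proceeds by shifts and seed simulation. Hamdi, Wagner, and G\"und\"uz \cite{HWG24} study near-perfect realism with randomized decoders, and remove the encoder's private randomness using soft covering and quantization.

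A toy example shows why symmetry can be dispensed with. Let the source consist of $n$ fair bits, ignore distortion, and ask for a deterministic code of vanishing rate whose output bits are all nearly fair. Fill a $2^k\times n$ matrix with independent fair bits, and output the row indexed by the first $k$ source bits. For a given matrix, the probability that the $t$-th output is $1$ equals the fraction of ones in column $t$. Over the choice of the matrix, this fraction has mean $\frac12$ and variance less than $2^{-k}$. The deviations of all $n$ columns from $\frac12$ therefore have expected sum at most $n2^{-k/2}$. With $k=\lceil\sqrt n\rceil$, some matrix makes all of them vanish together, at rate $k/n\to0$.

Our proof is this calculation with each row replaced by a codebook, which is searched by rejection sampling. The ingredients have precedents. Rejection sampling is a standard tool of channel simulation \cite{HJMR10,Li24}. Replacing a shared seed by a short list of independent samples goes back to Ahlswede \cite{Ahlswede78} and Newman \cite{Newman91}. Using the source as a seed appears in \cite{VKB16} as well as in \cite{CYWSGT22}. The simplification comes from observing that the index into the list need be neither uniform nor independent of the block being encoded. It only has to take each value with small probability.

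Section \ref{sec:codingtheorems} states the coding theorems, and Section \ref{sec:conclusion} offers closing comments. Appendix \ref{app:deterministic} contains the entire proof of the main theorem. Appendix \ref{app:private} treats the case $P=0$.

Notation: Logarithms are binary, $H_b$ is the binary entropy function, $[1:n]:=\{1,\ldots,n\}$, and $u^+:=\max\{u,0\}$. A superscript $n$ on a distribution or a channel denotes its $n$-fold product. We write $p_Xw$ for the joint distribution of the input and the output of a channel $w$ fed with $X$. The total variation distance is $\TV(p,q):=\sup_{\mathcal{E}}(p(\mathcal{E})-q(\mathcal{E}))$.

\section{Coding Theorems}\label{sec:codingtheorems}

The source symbols $X_1,X_2,\ldots$ are independent copies of $X$. The following definition and all three assumptions below are those of \cite{CYWSGT22}.

\begin{definition}\label{def:achievable}
A rate $R$ is achievable with private randomness at $(D,P)$ if, for every large enough $n$, there are an encoder $p_{Z|X^n}$ with countable output alphabet and a decoder $p_{\hat X^n|Z}$ with output in $\mathcal{X}^n$ such that
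\begin{align}
&\frac1nH(Z)\le R,\label{eq:rate}\\
&\frac1n\sum_{t=1}^n\E[\Delta(X_t,\hat X_t)]\le D,\label{eq:distortion}\\
&d(p_X,p_{\hat X_t})\le P,\quad t\in[1:n].\label{eq:perception}
\end{align}
Let $R_{\rm pr}(D,P)$ be the infimum of these rates. Let $R_{\rm nr}(D,P)$ be the corresponding infimum when $Z$ must be a function of $X^n$ and $\hat X^n$ a function of $Z$.
\end{definition}

If $p_X$ is a point mass, then repeating its atom gives zero rate, distortion, and divergence, and both theorems below are trivial. We exclude this case from now on. Since $\mathcal{X}$ is Polish, we can then fix a Borel set $\mathcal{B}$ with
\begin{align}
\beta:=\max\{p_X(\mathcal{B}),1-p_X(\mathcal{B})\}<1.\label{eq:beta}
\end{align}

\begin{assumption}\label{as:convex}
For each $p$, the map $q\mapsto d(p,q)$ is convex.
\end{assumption}

\begin{assumption}\label{as:quantization}
Whenever $D,P>0$, the value $R(D,P)$ is finite, and for each $\epsilon>0$ some random variable $Y$ with finite support $\mathcal{Y}\subseteq\mathcal{X}$ satisfies
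\begin{align}
&I(X;Y)\le R(D,P)+\epsilon,\nonumber\\
&\E[\Delta(X,Y)]\le D+\epsilon,\nonumber\\
&d(p_X,p_Y)\le P+\epsilon,\nonumber\\
&\E\Big[\max_{a\in\mathcal{Y}}\Delta(X,a)\Big]<\infty,\label{eq:envelope}\\
&d(p_X,\gamma)<\infty\mbox{ for all }\gamma\mbox{ supported on }\mathcal{Y}.\label{eq:finited}
\end{align}
\end{assumption}

The main result is \cite[Theorem 2]{CYWSGT22}.

\begin{theorem}\label{thm:deterministic}
If Assumptions \ref{as:convex} and \ref{as:quantization} hold, then
\begin{align*}
R_{\rm nr}(D,P)=R(D,P)
\end{align*}
for all $D>0$ and $P>0$.
\end{theorem}
\begin{IEEEproof}
The argument is given in Appendix \ref{app:deterministic}. It constructs a deterministic code, of any rate above $I(X;Y)$, under which every pair $(X_t,\hat X_t)$ is close to $(X,Y)$ in total variation. The distortion and perception constraints both follow from this one property.
\end{IEEEproof}

\begin{remark}
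The codes obtained have at most $2^{nR}$ codewords and satisfy $\E[\Delta(X_t,\hat X_t)]\le D$ for every $t$. Thus the theorem also holds for fixed-length codes under the symbol-wise distortion constraint of \cite{TW21}.
\end{remark}

At $P=0$, a deterministic code cannot reproduce a continuous $p_X$, so some randomness has to be allowed. The relevant hypothesis is the following.

\begin{assumption}\label{as:simulation}
For each $D>0$ and $\epsilon>0$, there is a Markov chain $X\leftrightarrow Y\leftrightarrow\hat X$ in which $Y$ has finite support, $I(X;Y)\le R(D,0)+\epsilon$, $\E[\Delta(X,\hat X)]\le D$, and $p_{\hat X}=p_X$.
\end{assumption}

The next result is \cite[Theorem 4]{CYWSGT22}. It is not needed for Theorem \ref{thm:deterministic}, but it follows quickly from the same construction.

\begin{theorem}\label{thm:private}
If Assumptions \ref{as:convex} and \ref{as:simulation} hold, then
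\begin{align*}
R_{\rm pr}(D,0)=R(D,0)
\end{align*}
for all $D>0$.
\end{theorem}
\begin{IEEEproof}
This is shown in Appendix \ref{app:private}.
\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

Deterministic codes achieve the rate-distortion-perception function for an elementary reason. Once the source selects among many independent codebooks, the distribution of each output symbol is a sum of small independent terms, and so it stays near its ensemble average. No symmetry has to be imposed on the code, and no source symbols have to be set aside. The argument is an existence proof and does not address the complexity of encoding.

\appendices

\section{Proof of Theorem \ref{thm:deterministic}}\label{app:deterministic}

\begin{lemma}\label{lem:main}
Let $Y$ be jointly distributed with $X$ and have finite support $\mathcal{Y}$, and let $R>I(X;Y)$. For all large $n$, there is a measurable map $\phi_n:\mathcal{X}^n\to\mathcal{Y}^n$ taking at most $2^{nR}$ values such that $\hat Y^n:=\phi_n(X^n)$ satisfies
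\begin{align*}
\tau_n:=\max_{t\in[1:n]}\TV(p_{X_t\hat Y_t},p_{XY})\to0
\end{align*}
as $n\to\infty$.
\end{lemma}

\begin{IEEEproof}
Fix $R'$ with $I(X;Y)<R'<R$. Put $L:=2^{nR'}$, $M:=\lceil nL\rceil$, $k:=\lceil\sqrt n\rceil$, and
\begin{align*}
r(x^n,y^n):=\prod_{t=1}^n\frac{p_{Y|X}(y_t|x_t)}{p_Y(y_t)}.
\end{align*}

\emph{Construction.} A codebook is a list of $M$ independent pairs $(Y^n(m),U(m))$, where $Y^n(m)\sim p_Y^n$ and $U(m)$ is independent of $Y^n(m)$ and uniform on $[0,L]$. Draw an independent codebook $\mathcal{C}_s$ for each $s\in\{0,1\}^k$. Given $x^n$, compute the label
\begin{align*}
s(x^n):=(1_{\mathcal{B}}(x_1),\ldots,1_{\mathcal{B}}(x_k))
\end{align*}
and scan $\mathcal{C}_{s(x^n)}$, accepting the $m$-th pair if $U(m)\le r(x^n,Y^n(m))$. Let $\phi_n(x^n)$ be the word of the first accepted pair, or the first word of that codebook if no pair is accepted. For every draw, $\phi_n$ takes at most $2^kM$ values, and $2^kM\le2^{nR}$ for large $n$.

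For a given draw, let
\begin{align*}
w_t(a|x):=\Prob(\hat Y_t=a\,|\,X_t=x),
\end{align*}
where the probability is over the symbols $X_j$, $j\ne t$. Then $p_{X_t\hat Y_t}=p_Xw_t$. We use the subscript $\mathcal{C}$ for averages over the draw, and set $\bar w_t:=\E_{\mathcal{C}}[w_t]$.

\emph{Mean.} Fix $x^n$, which fixes the codebook being scanned. Each pair is accepted with probability at most $\sum_{y^n}p_Y^n(y^n)r(x^n,y^n)/L=1/L$. If $r(x^n,y^n)\le L$, then each pair is accepted and has word $y^n$ with probability exactly $p^n_{Y|X}(y^n|x^n)/L$. For such $y^n$, summing over the position of the first accepted pair gives
\begin{align*}
&\Prob_{\mathcal{C}}(\phi_n(x^n)=y^n)\\
&\quad\ge\sum_{m=1}^M\Big(1-\frac1L\Big)^{m-1}\frac{p^n_{Y|X}(y^n|x^n)}{L}\\
&\quad\ge(1-e^{-n})\,p^n_{Y|X}(y^n|x^n).
\end{align*}
Hence, averaged over the draw, $(X^n,\hat Y^n)$ falls in any measurable set $\mathcal{E}$ with probability at least $p_{XY}^n(\mathcal{E})-\eta_n$, where
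\begin{align*}
\eta_n:=e^{-n}+p_{XY}^n(r>L).
\end{align*}
Taking sets that depend only on the $t$-th coordinate, we obtain
\begin{align}
\TV(p_X\bar w_t,p_{XY})\le\eta_n,\quad t\in[1:n].\label{eq:mean}
\end{align}
Under $p^n_{XY}$, the variable $\log r$ is a sum of $n$ i.i.d. terms, which are integrable because $\mathcal{Y}$ is finite and have mean $I(X;Y)<R'$. So $\eta_n\to0$ by the weak law of large numbers.

\emph{Variance.} Fix $t$, $a$, and $x$, and split according to the label:
\begin{align*}
w_t(a|x)=\sum_s\Prob(s(X^n)=s,\,\hat Y_t=a\,|\,X_t=x).
\end{align*}
The term indexed by $s$ depends on the draw only through $\mathcal{C}_s$, so the terms are independent. It lies between $0$ and $\pi_s:=\Prob(s(X^n)=s\,|\,X_t=x)$. Fixing $X_t$ affects at most one bit of the label, so $\pi_s\le\beta^{k-1}$ by \eqref{eq:beta}. Since $\sum_s\pi_s=1$,
\begin{align*}
\mathrm{Var}_{\mathcal{C}}[w_t(a|x)]\le\sum_s\pi_s^2\le\beta^{k-1}.
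\end{align*}
By Fubini's theorem and the Cauchy--Schwarz inequality,
\begin{align*}
&\E_{\mathcal{C}}\Big[\sum_{t=1}^n\TV(p_Xw_t,p_X\bar w_t)\Big]\\
&\quad=\frac12\sum_{t,a}\int\E_{\mathcal{C}}\big|w_t(a|x)-\bar w_t(a|x)\big|\,dp_X(x)\\
&\quad\le n|\mathcal{Y}|\beta^{(k-1)/2}.
\end{align*}
Fix a draw for which the sum over $t$ does not exceed this bound. The map $\phi_n$ is now deterministic, and \eqref{eq:mean} gives
\begin{align*}
\tau_n\le\eta_n+n|\mathcal{Y}|\beta^{(k-1)/2}\to0.
\end{align*}
\end{IEEEproof}

The theorem follows from the lemma by routine arguments. Mutual information is convex in the channel, while the distortion and the output distribution are linear in it. Under Assumption \ref{as:convex}, $R(D,P)$ is therefore convex, and it is clearly nonincreasing in each argument. We also use the fact that a convex function on a Euclidean space is continuous relative to any relatively open convex set on which it is finite \cite[Theorem 10.1]{Rockafellar70}.

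\emph{Converse.} Take any code satisfying \eqref{eq:rate}--\eqref{eq:perception}, with private randomness allowed, and put $D_t:=\E[\Delta(X_t,\hat X_t)]$. Then
\begin{align}
nR&\ge H(Z)\ge I(X^n;\hat X^n)\ge\sum_{t=1}^nI(X_t;\hat X_t)\nonumber\\
&\ge\sum_{t=1}^nR(D_t,P)\ge nR(D,P).\label{eq:converse}
\end{align}
The third inequality uses the independence of the $X_t$, and the last uses convexity and monotonicity.

\emph{Achievability.} Let $R>R(D,P)$. By Assumption \ref{as:quantization}, $R(\cdot,\cdot)$ is finite, hence continuous, on $(0,\infty)^2$. Choose $0<\epsilon<\frac12\min\{D,P\}$ with $R(D-2\epsilon,P-2\epsilon)+\epsilon<R$. Applied at $(D-2\epsilon,P-2\epsilon)$, the same assumption supplies $Y$ satisfying \eqref{eq:envelope}, \eqref{eq:finited}, $I(X;Y)<R$, and
\begin{align*}
\E[\Delta(X,Y)]\le D-\epsilon,\quad d(p_X,p_Y)\le P-\epsilon.
\end{align*}
Take $\phi_n$ from Lemma \ref{lem:main} and set $\hat X^n:=Z:=\phi_n(X^n)$. This code is deterministic and satisfies \eqref{eq:rate}.

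For the distortion, let $V(x):=\max_{a\in\mathcal{Y}}\Delta(x,a)$. By \eqref{eq:envelope}, there is $c>0$ with $\E[(V(X)-c)^+]\le\epsilon/2$. For $a\in\mathcal{Y}$ we have
\begin{align*}
\Delta(x,a)\le\min\{\Delta(x,a),c\}+(V(x)-c)^+,
\end{align*}
and the first term lies in $[0,c]$. Hence, for all $t$,
\begin{align*}
\E[\Delta(X_t,\hat X_t)]\le\E[\Delta(X,Y)]+c\tau_n+\frac\epsilon2,
\end{align*}
which is at most $D$ for large $n$. This gives \eqref{eq:distortion}.

For the perception constraint, note that $p_Y$ lies in the relative interior of the probability simplex on $\mathcal{Y}$, where $d(p_X,\cdot)$ is convex and, by \eqref{eq:finited}, finite. Thus $d(p_X,\cdot)$ is continuous at $p_Y$ relative to this simplex. Every $p_{\hat X_t}$ belongs to the simplex and is within $\tau_n$ of $p_Y$, so \eqref{eq:perception} holds for large $n$. Therefore $R_{\rm nr}(D,P)\le R(D,P)$, and Theorem \ref{thm:deterministic} is proved.

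\section{Proof of Theorem \ref{thm:private}}\label{app:private}

The converse is \eqref{eq:converse}. For achievability, we keep the final correction step of \cite{CYWSGT22}, a maximal coupling followed by Fano's inequality. Lemma \ref{lem:main} replaces the soft-covering, information-spectrum, and shift arguments that precede it there.

Let $R>R(D,0)$, and take $Y$ and $\hat X$ from Assumption \ref{as:simulation} with $I(X;Y)<R$. Let $\hat Y^n$ be given by Lemma \ref{lem:main} at this rate, with $p_{X_t\hat Y_t}=p_Xw_t$ as before. When $(X_t,\hat Y_t)=(x,a)$, the encoder sets $Z_t:=a$ with probability $\min\{1,p_{Y|X}(a|x)/w_t(a|x)\}$. Otherwise it draws $Z_t$ from the distribution proportional to $(p_{Y|X}(\cdot|x)-w_t(\cdot|x))^+$.

Given $X_t=x$, a redraw occurs with probability $\sum_a(p_{Y|X}(a|x)-w_t(a|x))^+$. Consequently, the conditional distribution of $Z_t$ given $X_t$ is
\begin{align*}
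\min\{w_t,p_{Y|X}\}+(p_{Y|X}-w_t)^+=p_{Y|X},
\end{align*}
and $\Prob(Z_t\ne\hat Y_t)\le\tau_n$. The encoder sends $Z:=Z^n$. Once $\tau_n\le\frac12$, Fano's inequality gives
\begin{align*}
\frac1nH(Z)&\le\frac1nH(\hat Y^n)+\frac1n\sum_{t=1}^nH(Z_t|\hat Y_t)\\
&\le R+H_b(\tau_n)+\tau_n\log|\mathcal{Y}|,
\end{align*}
and the right side tends to $R$. The decoder passes each $Z_t$ through $p_{\hat X|Y}$. Since $X\leftrightarrow Y\leftrightarrow\hat X$ is a Markov chain, each pair $(X_t,\hat X_t)$ has distribution exactly $p_{X\hat X}$. So \eqref{eq:distortion} holds, and \eqref{eq:perception} holds with $P=0$. Letting $R$ decrease to $R(D,0)$ proves Theorem \ref{thm:private}.

\end{document}
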